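\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\defs}{\stackrel{\mathsf{def}}{=}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Dyck}{\mathcal{D}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\wt}{\mathsf{wt}}
\renewcommand{\dim}{\mathsf{dim}}
\renewcommand{\deg}{\mathsf{deg}}
\newcommand{\FF}{\widehat{F}}
\newcommand{\HH}{\widehat{H}}

\title[The $F{=}H$ Correspondence by Removing a Corner]
{The $F{=}H$ Correspondence for $\nu$-Associahedra by Removing a Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
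\keywords{$\nu$-associahedron, $F$-triangle, $H$-triangle, Delannoy recurrence}
\subjclass[2020]{05E45, 05A19, 52B05}

\begin{document}

\begin{abstract}
Ceballos and M\"uhle attached an $F$-triangle and an $H$-triangle to each
northeast path $\nu$, and showed that the two polynomials differ by a change of
variables. We give a short proof that uses only the definitions. In any face of
the $\nu$-associahedron, a corner of the Ferrers diagram is alone in its row,
in its column, or in both. These three cases yield a Delannoy recurrence, which
lattice paths satisfy as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The lattice paths lying weakly above a northeast path $\nu$ are the elements of
the $\nu$-Tamari lattice of Pr\'eville-Ratelle and Viennot~\cite{PV}. Its Hasse
diagram is the graph of a polytopal complex, the \defn{$\nu$-associahedron} of
Ceballos, Padrol and Sarmiento~\cite{CPS19}. When $\nu$ is a staircase, the
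paths are Dyck paths and the complex is the classical associahedron.

F.~Chapoton~\cite{Chapoton} conjectured that a two-variable face count of the
cluster complex, the \defn{$F$-triangle}, turns under a rational substitution
into the \defn{$H$-triangle}, which in type $A$ records valleys and returns of
Dyck paths. M.~Thiel~\cite{Thiel} proved this, together with D.~Armstrong's
Fu{\ss}--Catalan extension~\cite{Armstrong}, by an induction based on
differential equations. C.~Ceballos and H.~M\"uhle then defined polynomials
$F_\nu$ and $H_\nu$ for arbitrary $\nu$ (see Section~\ref{sec:triangles}) and
obtained the following result, where $\deg(\nu)$ is the largest number of
valleys of a path weakly above $\nu$.

\begin{theorem}[{\cite[Theorem~1.1]{CM}}]\label{thm:main}
Let $\nu$ be any northeast path. Then
\begin{equation}\label{eq:h_to_f}
  F_\nu(x,y)=x^{\deg(\nu)}H_\nu\left(\frac{x+1}{x},\frac{y+1}{x+1}\right),
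\end{equation}
or, in inverse form,
\begin{equation}\label{eq:f_to_h}
  H_\nu(x,y)=(x-1)^{\deg(\nu)}
  F_\nu\left(\frac{1}{x-1},\frac{x(y-1)+1}{x-1}\right).
\end{equation}
\end{theorem}

The proof in~\cite{CM} has three ingredients: the right flushing bijection
between $\nu$-paths and $\nu$-trees~\cite{CPS20}, a translation of valleys and
returns along this bijection, and the description of each face as a $\nu$-tree
with some of its ascents removed. The last of these is proved
in~\cite[Lemma~2.2.6]{CP} by means of subword complexes.

The shortest earlier route known to us, and the one closest to ours, goes
through work of M.~von Bell and M.~Yip~\cite{BY}. They extend the flushing
algorithm to a bijection between faces and $\nu$-Schr\"oder paths, and count
the latter by turning turns of $\nu$-paths into diagonal steps. Combined with a
remark on returns in~\cite[Section~3]{CM}, this also leads to
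Theorem~\ref{thm:main}. One then has to show that flushing is well defined,
that it is invertible, and that it matches the statistics.

The proof given here needs no trees, ascents or flushing, and it relies on no
outside result. We look at a single point, the right end of the bottom row of
the diagram. Deleting its row, its column, or both gives a three-term
recurrence for the faces. Deleting the first step of a path gives the same
recurrence for the paths. The observation about this point
(Lemma~\ref{lem:corner}) is the one behind the northwest corner rule for
transportation problems, see for instance~\cite{Hoffman}, and the recurrence is
the classical one for Delannoy numbers, with weights on the boundary.

Sections~\ref{sec:basics} and~\ref{sec:triangles} contain the definitions
needed to read Theorem~\ref{thm:main}. Section~\ref{sec:proof} contains the
proof.

\section{Basics}\label{sec:basics}

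\subsection{Northeast paths}
A \defn{northeast path} is a word, possibly empty, in the steps $N=(0,1)$ and
$E=(1,0)$, drawn from the origin. Let $\nu$ be such a path, ending at $(m,n)$.
Its \defn{diagram} $A_\nu$ consists of the lattice points of
$[0,m]\times[0,n]$ that are weakly above $\nu$. We number the rows of $A_\nu$
by $0,1,\ldots,n$ \emph{from top to bottom}. The \defn{first column} is the
leftmost one, and its top point $(0,n)$ is the \defn{root}.

A \defn{$\nu$-path} is a northeast path to $(m,n)$ all of whose lattice points
belong to $A_\nu$. These paths form the set $\Dyck_\nu$. A \defn{valley} of
$\mu\in\Dyck_\nu$ is a point that $\mu$ enters by an east step and leaves by a
north step, and a \defn{return} of $\mu$ is a common valley of $\mu$ and $\nu$.
Their numbers are $\val(\mu)$ and $\ret(\mu)$, and $\deg(\nu)$ is the maximum
of $\val$ on $\Dyck_\nu$.

\subsection{The faces of the $\nu$-associahedron}
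Two points $(i,j)$ and $(i',j')$ of $A_\nu$ with $i<i'$ and $j<j'$ are
\defn{incompatible} if $(i',j)\in A_\nu$. This says that the rectangle they
span stays weakly above $\nu$. All other pairs of points are \defn{compatible}.

A \defn{covering $\nu$-face} is a set $C\subseteq A_\nu$ of pairwise compatible
points that contains the root and meets every row and every column. The
covering $\nu$-faces are the cells of the $\nu$-associahedron. We write
$\Asso(\nu)$ for the set they form, and put
\[
  \dim(C)\defs m+n+1-\lvert C\rvert.
\]

\section{The two triangles}\label{sec:triangles}

A point of $C\in\Asso(\nu)$ is \defn{relevant} if it lies in the first column
and its row contains both a second point of $C$ and a valley of $\nu$. Let
$\rel(C)$ count the relevant points. As in~\cite[Section~3]{CM}, the
\defn{$F$-triangle} and the \defn{$H$-triangle} are
\begin{align*}
  F_\nu(x,y)&\defs\sum_{C\in\Asso(\nu)}x^{\deg(\nu)-\dim(C)-\rel(C)}y^{\rel(C)},\\
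  H_\nu(x,y)&\defs\sum_{\mu\in\Dyck_\nu}x^{\val(\mu)}y^{\ret(\mu)}.
\end{align*}

For the induction it is convenient to give each row its own variable. Let
$t,z_1,z_2,\ldots$ be indeterminates.

For $C\in\Asso(\nu)$, let $z^C$ be the product of the $z_k$ over those
$k\geq 1$ for which $C$ contains the \emph{leftmost} point of row $k$.

For $\mu\in\Dyck_\nu$, consider a north step of $\mu$ that starts at a point
$p$ in row $k$. Give it the weight $z_k$ if $p$ is the \emph{rightmost} point
of row $k$ of $A_\nu$, and the weight $1$ otherwise. In either case, add $t$ to
this weight if $p$ is a valley of $\mu$. Let $\wt(\mu)$ be the product of the
weights of all north steps. We set
\[
  \FF(\nu)\defs\sum_{C\in\Asso(\nu)}t^{\dim(C)}z^C
  \qquad\text{and}\qquad
  \HH(\nu)\defs\sum_{\mu\in\Dyck_\nu}\wt(\mu).
\]

\section{Proof of the correspondence}\label{sec:proof}

Theorem~\ref{thm:main} will be a specialization of the following identity.

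\begin{proposition}\label{prop:refined}
We have $\FF(\nu)=\HH(\nu)$ for each northeast path $\nu$.
\end{proposition}

We show that both sides solve the recurrence
\begin{align}
  X(E^m)&=1,\label{eq:rec1}\\
  X(N\omega)&=z_n\,X(\omega),\label{eq:rec2}\\
  X(E^aN\omega)&=X(E^a\omega)+X(E^{a-1}N\omega)+t\,X(E^{a-1}\omega)
  \qquad(a\geq 1),\label{eq:rec3}
\end{align}
where $\omega$ is any word with $n-1$ north steps.

The words on the right describe smaller diagrams. If $\nu=E^aN\omega$ with
$a\geq 0$, then the bottom row of $A_\nu$ has $a+1$ points, and the columns
through them all have full height. Deleting the bottom row leaves
$A_{E^a\omega}$. For $a\geq 1$, deleting \emph{any one} of these $a+1$ columns
and closing the gap leaves $A_{E^{a-1}N\omega}$, and deleting both the row and
the column leaves $A_{E^{a-1}\omega}$. The remaining rows keep their numbers.
Compatibility of the remaining points is unaffected too, since it depends only
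on the order of rows and columns and on which of them meet in the diagram.

A \defn{corner} of $A_\nu$ is a point that is rightmost in its row and lowest
in its column. The valleys of $\nu$ are corners, and so is the right end of the
bottom row.

\begin{lemma}\label{lem:corner}
A corner $v$ is compatible with all points of $A_\nu$. Every $C\in\Asso(\nu)$
contains $v$, and $v$ is the only point of $C$ in its row or the only point of
$C$ in its column.
\end{lemma}
\begin{proof}
An incompatible pair involving $v$ would require a point of $A_\nu$ to the
right of $v$ in its row or below $v$ in its column, and there is none. Next,
each point to the left of $v$ in its row is incompatible with each point above
$v$ in its column. So one of these two lines contains no point of
$C\setminus\{v\}$. Since $C$ meets that line, $v\in C$.
\end{proof}

\begin{lemma}\label{lem:faces}
The function $\FF$ satisfies \eqref{eq:rec1}--\eqref{eq:rec3}.
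\end{lemma}
\begin{proof}
The only covering $E^m$-face is the whole row. It has dimension $0$, which
gives~\eqref{eq:rec1}.

Let $\nu=E^aN\omega$ with $a\geq 0$, and let $v$ be the corner $(a,0)$. By
Lemma~\ref{lem:corner}, each $C\in\Asso(\nu)$ contains $v$ and is of exactly
one of three types: $v$ is alone in its row only, in its column only, or in
both. Delete the line or lines in which $v$ is alone. The first column is never
deleted, because it contains the root. Thus only the first type occurs if
$a=0$.

The deletion removes $v$ and no other point from $C$. If a line through $v$ is
kept, then it contains another point of $C$. Hence the result is a covering
face $C'$ for
\[
  E^a\omega,\qquad E^{a-1}N\omega,\qquad\text{or}\qquad E^{a-1}\omega,
\]
according to the type. Conversely, take any covering face for one of these
paths, put the deleted lines back, and add $v$. As $v$ is compatible with
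everything, we get a covering $\nu$-face of the corresponding type. So
$C\mapsto C'$ is a bijection on each type.

The size of $C$ drops by one, and $m+n$ drops by the number of deleted lines.
Therefore $\dim(C)=\dim(C')$ for the first two types, and
$\dim(C)=\dim(C')+1$ for the third. Finally, $v$ lies in the first column only
if $a=0$. Thus $z^C=z_nz^{C'}$ if $a=0$, and $z^C=z^{C'}$ if $a\geq 1$. Summing
over $C$ gives \eqref{eq:rec2} and~\eqref{eq:rec3}.
\end{proof}

\begin{lemma}\label{lem:paths}
The function $\HH$ satisfies \eqref{eq:rec1}--\eqref{eq:rec3}.
\end{lemma}
\begin{proof}
The only $E^m$-path has no north step, which gives~\eqref{eq:rec1}. Let
$\nu=E^aN\omega$ with $a\geq 0$. We sort the $\nu$-paths by their first step,
and weigh each shortened path in its own diagram.

If $\mu=N\mu'$, delete the bottom row. Then $\mu'$ runs through
$\Dyck_{E^a\omega}$, and its steps keep their weights. The first step of $\mu$
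weighs $z_n$ if $a=0$, and $1$ if $a\geq 1$. For $a=0$ there are no other
paths, and \eqref{eq:rec2} follows. For $a\geq 1$ these paths contribute
$\HH(E^a\omega)$.

If $a\geq 1$ and $\mu=E\mu'$, delete the first column. Then $\mu'$ runs through
$\Dyck_{E^{a-1}N\omega}$, and $\wt(\mu)=\wt(\mu')$ unless $\mu'=N\mu''$. In
that case the first north step starts at a valley of $\mu$ but not of $\mu'$,
so its weight is larger by $t$ in $\mu$. This gives
$\wt(\mu)=\wt(\mu')+t\,\wt(\mu'')$, where $\mu''$ runs through
$\Dyck_{E^{a-1}\omega}$. The paths starting with $E$ therefore contribute
$\HH(E^{a-1}N\omega)+t\,\HH(E^{a-1}\omega)$, and \eqref{eq:rec3} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refined}]
Every word appears on the left of one of \eqref{eq:rec1}--\eqref{eq:rec3}, and
only shorter words appear on the right. Apply Lemmas~\ref{lem:faces}
and~\ref{lem:paths} and induct on the length of $\nu$.
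\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Proposition~\ref{prop:refined}, put $t=1/x$. Put $z_k=y/x$ if row $k$
contains a valley of $\nu$, and $z_k=1$ otherwise.

A valley of $\nu$ lies neither in the top row nor in the first column, and it
belongs to every $C\in\Asso(\nu)$ by Lemma~\ref{lem:corner}. So the leftmost
point of its row is relevant whenever it belongs to $C$. Hence $z^C$ becomes
$(y/x)^{\rel(C)}$, and $\FF(\nu)$ becomes $x^{-\deg(\nu)}F_\nu(x,y)$.

A north step of $\mu\in\Dyck_\nu$ receives the summand $y/x$ exactly when it
starts at a valley of $\nu$. Such a point is lowest in its column and is not
the origin, so $\mu$ enters it by an east step, and it is a return. Thus a
north step weighs $(y+1)/x$ if it starts at a return, $(x+1)/x$ if it starts at
another valley, and $1$ otherwise. Hence $\HH(\nu)$ becomes
\[
  \sum_{\mu\in\Dyck_\nu}\left(\frac{x+1}{x}\right)^{\val(\mu)-\ret(\mu)}
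  \left(\frac{y+1}{x}\right)^{\ret(\mu)}
  =H_\nu\left(\frac{x+1}{x},\frac{y+1}{x+1}\right).
\]
This proves~\eqref{eq:h_to_f}. The substitution
$(x,y)\mapsto\bigl(\frac{1}{x-1},\frac{x(y-1)+1}{x-1}\bigr)$ is inverse to
$(x,y)\mapsto\bigl(\frac{x+1}{x},\frac{y+1}{x+1}\bigr)$, and it turns
\eqref{eq:h_to_f} into~\eqref{eq:f_to_h}.
\end{proof}

\begin{example}
Take $\nu=EENEN$, which has degree $2$. The top line below shows one covering
$\nu$-face of each type, with the corner $v$ drawn as a star. Underneath are
their images, which are covering faces for $EEEN$, $ENEN$ and $EEN$.
\[
\begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
\text{row only}&\text{column only}&\text{both}\\[1mm]
\begin{matrix}
  \bullet&\bullet&\bullet&\cdot\\
  \cdot&\cdot&\bullet&\bullet\\
  \cdot&\cdot&\star&
\end{matrix}
&
\begin{matrix}
  \bullet&\cdot&\cdot&\cdot\\
  \bullet&\cdot&\cdot&\bullet\\
  \bullet&\bullet&\star&
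\end{matrix}
&
\begin{matrix}
  \bullet&\cdot&\cdot&\cdot\\
  \bullet&\bullet&\cdot&\bullet\\
  \cdot&\cdot&\star&
\end{matrix}
\\[5mm]
\downarrow&\downarrow&\downarrow\\[1mm]
\begin{matrix}
  \bullet&\bullet&\bullet&\cdot\\
  \cdot&\cdot&\bullet&\bullet
\end{matrix}
&
\begin{matrix}
  \bullet&\cdot&\cdot\\
  \bullet&\cdot&\bullet\\
  \bullet&\bullet&
\end{matrix}
&
\begin{matrix}
  \bullet&\cdot&\cdot\\
  \bullet&\bullet&\bullet
\end{matrix}
\end{array}
\]
The recurrence yields $X(E^aN)=z_1+a(1+t)$, and then
\begin{align*}
  X(ENEN)&=X(EEN)+(z_2+t)\,X(EN)\\
    &=2+z_1+z_2+z_1z_2+(3+z_1+z_2)\,t+t^2,\\
  X(EENEN)&=X(EEEN)+X(ENEN)+t\,X(EEN)\\
    &=5+2z_1+z_2+z_1z_2+(8+2z_1+z_2)\,t+3t^2.
\end{align*}
Setting $t=1/x$ and $z_1=z_2=y/x$ and multiplying by $x^2$, we find
\[
  F_{EENEN}(x,y)=5x^2+3xy+y^2+8x+3y+3,
\]
in agreement with~\cite[Section~3]{CM}.
\end{example}

\begin{remark}
If we repeat the deletion of Lemma~\ref{lem:faces} and record the three types
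as north, east and diagonal steps, then a face is read off as a
$\nu$-Schr\"oder path. This visits the points of the face in the order in which
the flushing algorithm of~\cite{BY} places them, so we do not claim a new
bijection. The gain is that only one deletion has to be checked, and that it
leaves the first column in place, where the statistic $\rel$ is read.
\end{remark}

\begin{remark}
With all $z_k=1$, Proposition~\ref{prop:refined} reads
$\sum_C t^{\dim(C)}=\sum_\mu(1+t)^{\val(\mu)}$, which is known from~\cite{BY}.
If the rows containing a valley of $\nu$ receive distinct values $z_k=y_k/x$,
then the proof of Theorem~\ref{thm:main} gives the multivariate version
described in~\cite[Section~6]{CM}.
\end{remark}

\end{document}
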